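\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\h}[1]{\widehat{#1}}

\title{\bf Group-Labelled Graphs, Modular Hyperplanes, and the Quadratic Conjecture of White}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent McGuinness extended Blasiak's theorem on toric ideals of graphic matroids to the frame matroids of linear biased graphs. These are the graphs labelled by an elementary abelian $2$-group. We show that for a graph labelled by an arbitrary group, the toric ideals of both the frame matroid and the lift matroid are generated by quadrics. This proves the quadratic form of White's conjecture for all Dowling geometries, all even-cycle matroids, and all representable quasi-graphic matroids. The main tool is a reduction which works across any modular hyperplane. We do not prove that the quadrics can be taken to be single symmetric exchanges.
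\end{abstract}

\section{Introduction}

Our matroid terminology is that of \cite{Oxl}. Matroids have finite rank but may have infinitely many elements. We write $B-e+f$ for $(B\setminus\{e\})\cup\{f\}$. Two sequences of sets $(A_1,\dots,A_k)$ and $(B_1,\dots,B_k)$ are {\bf compatible} if they have the same multiset union. A {\bf quadratic move} on a sequence of bases replaces two of its members by a compatible pair of bases. It is a {\bf symmetric exchange} if it replaces $B,B'$ by $B-e+f,\ B'-f+e$. A matroid has {\bf property} $Q_k$ if any two compatible sequences of $k$ bases are joined by quadratic moves, and it is {\bf quadratic} if it has $Q_k$ for all $k$. The following appears in \cite{Whi}.

\begin{conjecture}[White]\label{con-white}
Every matroid is quadratic.
\end{conjecture}

For a finite matroid $M$ and a field $\mathbb K$, take a variable $y_B$ for each base and a variable $x_e$ for each element. The {\bf toric ideal} of $M$ is the kernel of the map $\mathbb K[y_B]\to\mathbb K[x_e]$ given by $y_B\mapsto\prod_{e\in B}x_e$. For $M$ of positive rank, it is generated by quadrics precisely when $M$ is quadratic.

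White also conjectured that symmetric exchanges alone suffice. Larson \cite{Lar} has disproved this with a pair of bases in a binary matroid of rank nine. Conjecture \ref{con-white} is the form of White's conjecture which remains open. It is known, in the stronger form, for graphic matroids (Blasiak \cite{Bla}), strongly base orderable matroids (Laso\'n and Micha\l ek \cite{LasMic}) and paving matroids (Yu and Yuen \cite{YuYue}). Ercan \cite{Erc} has added regular matroids, split matroids, spikes, and matroids of rank at most five, among others. Pairs of bases in regular matroids had been treated in \cite{BMS}. The work closest to ours is that of McGuinness \cite{McG}, whose theorem gives the stronger form for {\it linear} frame matroids.

\subsection{Biased Graphs and Group-Labelled Graphs}

A {\bf biased graph} is a graph $G$ with a set $\C$ of cycles, called {\bf balanced}, such that no theta subgraph has exactly two balanced cycles. Let $\Gamma$ be a group, not necessarily abelian or finite. A {\bf $\Gamma$-labelled graph} assigns an element of $\Gamma$ to each oriented edge, with opposite orientations receiving inverse elements. It is a biased graph, in which a cycle is balanced when the product of its labels is the identity.

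A biased graph is {\bf linear} if every cycle which is a symmetric difference of balanced cycles is balanced. Equivalently, it can be labelled by an elementary abelian $2$-group: label each edge by its class in $\mathbb F_2^{E(G)}/\langle\C\rangle$. It is remarked in \cite{McG} that group-labelled graphs give linear frame matroids. This fails for every other group.

\begin{example}\label{ex}
Let $g\in\Gamma$ with $g^2\ne1$, and take $K_5$ on the vertex set $\mathbb Z_5$. Put $a_0=g$ and $a_1=\dots=a_4=1$. Label $i\to i+1$ by $a_i$, and $i\to i+2$ by $a_ia_{i+1}$. The five triangles $\{i,i+1,i+2\}$ are balanced. Their symmetric difference is the cycle $0,2,4,1,3$, whose product is $g^2$.
\end{example}

\subsection{Frame Matroids and Lift Matroids}

Zaslavsky \cite{Zas} associated two matroids with a biased graph. In both, independent sets contain no balanced cycle. Subject to this, a set of edges is independent in the {\bf frame matroid} if each of its components has at most one cycle. It is independent in the {\bf lift matroid} if it has at most one cycle in all. The lift matroids of $\mathbb Z_2$-labelled graphs are the {\bf even-cycle matroids}. The {\bf quasi-graphic matroids} of Geelen, Gerards and Whittle \cite{GGW} include all frame and lift matroids.

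Suppose $\Gamma$ is non-trivial, and let $\Gamma K_n$ have $n$ vertices and, between any two, one edge with each label. Adding an unbalanced loop at every vertex and taking the frame matroid gives the {\bf Dowling geometry} $D_n(\Gamma)$. Adding a single unbalanced loop $t$ and taking the lift matroid gives a matroid $L_n(\Gamma)$. Both have rank $n$.

For $n\ge3$, the biased graph of $D_n(\Gamma)$ is determined by the matroid. Indeed, the lines with at least four points correspond to the pairs of vertices, and the points on several such lines are the loops of the graph. By Example \ref{ex}, $D_5(\Gamma)$ is therefore not a linear frame matroid if $\Gamma$ has an element of order greater than two.

\subsection{The Main Theorem}

\begin{theorem}\label{the-main}
Let $\Gamma$ be any group, and let $M$ be the frame matroid or the lift matroid of a $\Gamma$-labelled graph. Then $M$ is quadratic.
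\end{theorem}

A hyperplane is {\bf modular} if it meets every line in rank at least one. We shall deduce Theorem \ref{the-main} from the following, in which no graph appears.

\begin{theorem}\label{the-mod}
Let $H$ be a modular hyperplane of a matroid $N$, and let $k\ge3$. Suppose $N|H$ has $Q_k$ and $N$ has $Q_{k-1}$. Consider two compatible sequences of $k$ bases of $N$, each having at most $2k$ elements outside $H$, counted with multiplicity. Then the sequences are joined by quadratic moves.
\end{theorem}

We record three consequences.

\begin{corollary}\label{cor-quasi}
Every quasi-graphic matroid which is representable over a field is quadratic.
\end{corollary}

\begin{corollary}\label{cor-ind}
Let $M$ be as in Theorem \ref{the-main}. Any two compatible sequences of independent sets of $M$ are joined by steps which replace two members by a compatible pair of independent sets.
\end{corollary}

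This verifies, for these matroids, a conjecture of Boege, Petrovi\'c and Sturmfels \cite{BPS}. The graphic case is in \cite{Erc}.

\begin{corollary}\label{cor-min}
Suppose Conjecture \ref{con-white} fails for a matroid representable over a field $\mathbb F$. Choose such a counterexample with least rank, and then with least length $k$. Then its sequences have more than $2k$ elements in every cocircuit, counted with multiplicity.
\end{corollary}

Theorem \ref{the-main} covers a larger class than the theorem of \cite{McG}, but its conclusion concerns quadratic moves rather than symmetric exchanges. We return to this in Section \ref{sec-open}.

\subsection{Overview of the Proof of Theorem \ref{the-mod}}

The plan originates with Blasiak \cite{Bla}. We pair off elements outside $H$, replace each pair by a point of $H$, and pull back a sequence of moves from $N|H$. From McGuinness \cite{McG} we take the reduction to matchings which differ in a $4$-cycle (Section \ref{sec-equal}), and the idea of comparing such matchings by means of two overlapping pairs (Section \ref{sec-two}). We prove everything that we use from these two papers.

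The main new ingredient is Proposition \ref{pro-anchor}, which does the work of the extended base sequences of \cite{McG}. It allows us to pull back quadratic moves in Section \ref{sec-pull}. Section \ref{sec-less} then settles the case of fewer than $2k$ elements outside $H$. The case of exactly $2k$ elements occupies Sections \ref{sec-two} and \ref{sec-equal}. Throughout, matroid union takes the place of arguments about cycles. We return to graphs only in Section \ref{sec-main}.

\section{Serial Exchanges and Tight Sets}

We regard repeated occurrences of an element as distinct parallel copies. This does not affect $Q_k$, since interchanging two copies is a quadratic move.

\begin{theorem}[Kotlar, Ziv \cite{KotZiv}]\label{the-KZ}
Let $B,B'$ be disjoint bases. Any two elements of $B$ can be moved into $B'$, in some order, by two successive symmetric exchanges with two elements of $B'$.
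\end{theorem}

\begin{lemma}\label{lem-shift}
Let $H$ be a hyperplane. Suppose the disjoint bases $B$ and $B'$ have $m\ge3$ elements and one element outside $H$, respectively. Then some compatible pair of bases has $m-1$ elements and two elements outside $H$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{the-KZ} to two elements of $B\setminus H$. At least one of them is exchanged with an element of $H$. Stop after the first such exchange.
\end{proof}

The matroid union theorem (see \cite{Oxl}) states that a finite set can be partitioned into independent sets of $M_1,\dots,M_q$ if and only if $|X|\le\sum_i r_{M_i}(X)$ for all its subsets $X$. Moreover, the sets which can be so partitioned are the independent sets of a matroid.

Call $X$ {\bf $q$-tight} if $|X|=q\,r(X)$. If a set containing a $q$-tight set $X$ is partitioned into $q$ independent sets, then each of them contains a base of $X$.

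\begin{lemma}\label{lem-tight}
Let $A$ be a disjoint union of $q\ge2$ bases, and let $e,f\in A$ be distinct. Suppose no partition of $A$ into $q$ bases has $e$ and $f$ in the same base. Then there is a $q$-tight set $X\subseteq A-e-f$ with
\[r(X+e)=r(X+f)=r(X+e+f)=r(X)+1.\]
\end{lemma}

\begin{proof}
If $e$ and $f$ are parallel, take $X=\emptyset$. Otherwise apply the union theorem to $A-e-f$, using $q-1$ copies of the matroid and its contraction by $\{e,f\}$. We obtain a set $X$ with
\[|X|\ge(q-1)r(X)+r(X+e+f)-1.\]
Since $|X|\le q\,r(X)$, we have $r(X+e+f)\le r(X)+1$. Since $|X|+2\le q\,r(X+e+f)$, we cannot have $r(X+e+f)=r(X)$. Hence $r(X+e+f)=r(X)+1$ and $X$ is $q$-tight. A $q$-tight subset of $A$ spans no further element of $A$, which gives the other equalities.
\end{proof}

\section{Anchored Bases}

Until the end of Section \ref{sec-equal}, let $N$, $H$ and $k$ be as in Theorem \ref{the-mod}, and let $r=r(N)$. Let $E$ be the common union of the two sequences, and put
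\[E_0=E\cap H,\qquad D=E\setminus H,\qquad |D|=k+l.\]
Every base meets $D$, so $0\le l\le k$.

A {\bf base partition} is an ordered partition of $E$ into $k$ bases. Two base partitions are {\bf linked} if they have a base in common, in any positions. This generates an equivalence relation, whose classes we simply call {\bf classes}. As $N$ has $Q_{k-1}$, linked base partitions are joined by quadratic moves. {\it It therefore suffices to show that there is only one class.} Since $k\ge3$, a quadratic move does not change the class.

For non-parallel $e,f\in D$, let $\h{ef}$ be a new copy of the point in which their line meets $H$. An independent set $I\subseteq H$ of size $r-2$ defines an equivalence relation on $D$, namely that of being parallel in $N/I$. We say that a relation, or the set defining it, {\bf separates} the pair $ef$ if $e$ and $f$ are inequivalent. Thus
\[I\text{ separates }ef\iff I+e+f\text{ is a base of }N\iff I+\h{ef}\text{ is a base of }N|H.\]

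Following \cite{McG}, a base is {\bf anchored} if it has exactly one element of $D$. It then has the form $I+e$, where $I$ is a base of $N|H$, and $I+f$ is a base for every $f\in D$. If $B$ is another base of the same base partition, then the fundamental circuit of $e$ in $B$ contains a second element of $D$. Hence $e$ can be symmetrically exchanged with some element of $B\cap D$.

\begin{proposition}\label{pro-anchor}
Let $I\subseteq E_0$ be a base of $N|H$. All base partitions containing a base of the form $I+e$ belong to the same class.
\end{proposition}

\begin{proof}
Suppose two classes $\K\ne\K'$ contain such base partitions. Let $L$ be the set of $e\in D$ for which $I+e$ occurs in a member of $\K$, and define $L'$ likewise for $\K'$. Call a base partition an {\it $L$-partition} if it contains $I+e$ for some $e\in L$, and define $L'$-partitions similarly. Every $L$-partition is in $\K$ and every $L'$-partition is in $\K'$. In particular, $L\cap L'=\emptyset$. Put $q=k-1\ge2$.

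In an $L$-partition, each of the other $q$ bases has an element of $D$ which can be exchanged with $e$, and this element lies in $L$. So $|L|\ge k$, and similarly $|L'|\ge k$. As $|D|\le2k$, we conclude that $|L|=|L'|=k$ and $D=L\cup L'$. The exchanges just described also give the following, and its analogue for $L'$.

\medskip
\noindent{\bf (A)} {\sl Each base of an $L$-partition has exactly one element of $L$, and any permutation of these $k$ elements gives another $L$-partition.}
\medskip

Fix an $L$-partition. The $k$ elements of $L'$ lie in $q$ bases, so two of them, $f_1$ and $f_2$, lie in the same base. Let $f_3$ be a third element of $L'$. By (A) for $L'$, the set $(E\setminus I)-f_3$ can be partitioned into $q$ bases, but never with $f_1$ and $f_2$ together. Lemma \ref{lem-tight} gives a $q$-tight set
\[X\subseteq (E\setminus I)\setminus\{f_1,f_2,f_3\}\quad\text{with}\quad r(X+f_1+f_2)=r(X)+1.\]

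We claim that $X\cap D=L$. Suppose $e\in L\setminus X$, and permute $L$ in the fixed partition so that $I+e$ occurs. The base containing $f_1$ and $f_2$ then also contains a base of $X$, which is impossible. Suppose next that $f\in L'\cap X$. In an $L'$-partition containing $I+f_3$, interchanging $f$ and $f_1$ changes the number of elements of $X$ in some base. This contradicts tightness, and proves the claim. By symmetry, there is a $q$-tight set $X'\subseteq E\setminus I$ with $X'\cap D=L'$.

Let $S=X\cup X'$ and $Y=X\cap X'$. Then $D\subseteq S$ and $Y\subseteq E_0$, and we have $|S|\le q\,r(S)+1$ and $|Y|\le q\,r(Y)$. Hence
\[q\bigl(r(X)+r(X')\bigr)=|S|+|Y|\le q\bigl(r(S)+r(Y)\bigr)+1.\]
As $q\ge2$, this and submodularity give
\begin{equation}\label{eq-mod}
r(X)+r(X')=r(S)+r(Y).
\end{equation}
Submodularity for $X+f_1+f_2$ and $X'$ now yields $r(Y+f_1+f_2)\le r(Y)+1$. Since $f_1$ and $f_2$ are together in the fixed partition, $Y$ is not $q$-tight. Consequently $|S|=q\,r(S)+1$. Furthermore, both $X$ and $X'$ have elements outside $H$, so by (\ref{eq-mod}),
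\[r(S\setminus D)\le r(X\setminus D)+r(X'\setminus D)-r(Y)\le r(S)-2.\]

It follows that in any $L$-partition or $L'$-partition, each of the $q$ bases disjoint from $I$ contains a base of $S$, and so has at least two elements of $D$. These bases have $2q+1$ elements of $D$ in all, so one of them has exactly two. By (A), one of the two is in $L$ and the other is in $L'$.

Take an $L$-partition and an $L'$-partition. After permuting $L$ in the first and $L'$ in the second, we may assume that they contain bases $J+e+f$ and $J'+e+f$ with $J,J'\subseteq E_0$. Both $J\cap S$ and $J'\cap S$ span $S\setminus D$. In either partition, the portions outside $S$ of the $q$ bases partition $E\setminus(I\cup S)$ into bases of $N/S$. We may therefore replace these portions in the second partition by those of the first, in such a way that $J'\setminus S=J\setminus S$. The result is still an $L'$-partition, and now $\cl(J)=\cl(J')$.

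Since $\h{ef}\notin\cl(J)$, the fundamental circuit of $\h{ef}$ in $I$ has an element $w\in I\setminus\cl(J)$. Then $I-w+e+f$ is a base of $N$, while $J+w$ and $J'+w$ are bases of $N|H$. In the first partition, replace the bases $I+g$ and $J+e+f$ by $I-w+e+f$ and $J+w+g$. Do likewise in the second. The resulting members of $\K$ and $\K'$ are linked, a contradiction.
\end{proof}

\section{The Pull-Back Operation}\label{sec-pull}

A {\bf matching} is a set $\mu$ of $l$ disjoint pairs of non-parallel elements of $D$. Let $\h\mu=\{\h{ef}\mid ef\in\mu\}$. A {\bf $\mu$-partition} is an ordered partition of $E_0\cup\h\mu$ into $k$ bases of $N|H$. Write its bases as $I_i\cup\h{\mu}_i$, where $I_i\subseteq E_0$ and $\mu_i\subseteq\mu$.

If $\mu_i\ne\emptyset$, then $I_i$ together with the elements of the pairs in $\mu_i$ spans $N$. Extend $I_i$ to a base using $|\mu_i|+1$ of these elements. The number of elements of $D$ left unused equals the number of $i$ with $\mu_i=\emptyset$. Add one unused element to each such $I_i$. Any base partition obtained in this way is a {\bf pull-back} of the $\mu$-partition.

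\begin{lemma}\label{lem-pull}
If $\mu$-partitions exist, then all their pull-backs lie in a single class $\K(\mu)$.
\end{lemma}

\begin{proof}
Consider one $\mu$-partition. If some $\mu_i$ is empty, its pull-backs lie in one class by Proposition \ref{pro-anchor}. Otherwise each $\mu_i$ is a single pair, and the pull-back is unique.

Since $N|H$ has $Q_k$ and $k\ge3$, it remains to compare two $\mu$-partitions with a common base $I_i\cup\h\mu_i$. If $\mu_i=\emptyset$, we use Proposition \ref{pro-anchor} again. If not, we extend $I_i$ in the same way in both and obtain linked pull-backs.
\end{proof}

A base partition is {\bf reduced} if each of its bases has at most two elements of $D$. If some base has three or more, then another is anchored, and Lemma \ref{lem-shift} decreases the number of anchored bases. So every class has a reduced member. Its unanchored bases $I_i+e_i+f_i$, $i=1,\dots,l$, determine a matching $\mu=\{e_if_i\}$, and its class is $\K(\mu)$.

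Given $l$ equivalence relations on a set, we call $l$ disjoint pairs {\bf rainbow} if the relations can be assigned bijectively to the pairs so that each separates its own pair. Any rainbow matching for the relations of $I_1,\dots,I_l$ gives another reduced base partition, in which the elements of $E_0$ stay where they are.

\section{The Proof of Theorem \ref{the-mod}: The Case $|D|<2k$}\label{sec-less}

\begin{lemma}\label{lem-rainbow}
Suppose two families of $l$ equivalence relations on a set $T$ each have a rainbow matching, and $|T|>2l$. Then some matching is rainbow for both.
\end{lemma}

\begin{proof}
We use induction on $|T|$, and may assume $l\ge1$. It suffices to find a pair lying in a rainbow matching of each family. For then we can delete this pair, and the relation assigned to it in each family.

Suppose a rainbow matching misses $g$. In any one of its pairs, at least one of the two elements can be replaced by $g$. So at least $|T|-l>|T|/2$ elements are missed by some rainbow matching of the family. Hence some $g$ is missed by rainbow matchings $\mu$ and $\mu'$ of the two families. If $|T|>2l+1$, delete $g$ and use induction.

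Assume $|T|=2l+1$. Let $A$ be the set of elements paired with $g$ in some rainbow matching of the first family, and define $A'$ for the second. We may assume $A\cap A'=\emptyset$. Each pair of $\mu$ meets $A$ and each pair of $\mu'$ meets $A'$. Thus $|A|=|A'|=l$, and every pair of $\mu\cup\mu'$ joins $A$ to $A'$.

Let $ab'\in\mu'$, where $a\in A$. We may assume $ab'\notin\mu$. Then $\mu$ has pairs $ab$ and $a'b'$, with assigned relations $R$ and $R'$ respectively. Since $b,b'\notin A$, the relation $R$ does not separate $gb$, and $R'$ does not separate $gb'$. If $R$ separates $ab'$, assign $R$ to $ab'$ and $R'$ to $a'g$.

Otherwise $R$ separates $gb'$. As $b'\notin A$, the elements $a,a',b$ must all be $R'$-equivalent. So $R'$ separates $ab'$ and $gb$. As $b\notin A$, the elements $a,a',b'$ must all be $R$-equivalent. Now assign $R'$ to $ab'$ and $R$ to $a'b$. In both cases $ab'$ lies in a rainbow matching of the first family.
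\end{proof}

Suppose $l<k$, and take two reduced base partitions. Since $|D|>2l$, some matching $\mu$ is rainbow for both. Each has an anchored base, so by Proposition \ref{pro-anchor}, redistributing $D$ according to $\mu$ does not change its class. Both therefore lie in $\K(\mu)$. This proves Theorem \ref{the-mod} when $|D|<2k$.

\section{Matchings which Differ in Two Pairs}\label{sec-two}

From now on $l=k$. We use digits to name elements of $D$, and write $13|24$ for the relation on $\Lambda=\{1,2,3,4\}$ with classes $\{1,3\}$ and $\{2,4\}$. Two relations are {\bf crossed} on the pairs $12,34$ if one restricts to $13|24$ and the other to $14|23$. In that case each separates both $12$ and $34$.

\begin{lemma}\label{lem-cross}
Suppose $R$ separates $12$ and $R'$ separates $34$. If neither $\{13,24\}$ nor $\{14,23\}$ is rainbow for $R,R'$, then $R$ and $R'$ are crossed on $12,34$.
\end{lemma}

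\begin{proof}
The relation $R'$ separates one of $23,24$, so $1$ is $R$-equivalent to $4$ or $3$. Likewise $2$ is $R$-equivalent to $4$ or $3$. Hence $R$ restricts to $13|24$ or $14|23$, and by symmetry so does $R'$. If the restrictions were equal, one of the two excluded matchings would be rainbow.
\end{proof}

\begin{proposition}\label{pro-two}
If $\mu=\sigma\cup\{12,34\}$ and $\mu'=\sigma\cup\{14,23\}$ are matchings of reduced base partitions, then $\K(\mu)=\K(\mu')$.
\end{proposition}

\begin{proof}
Suppose not, and let $\mu''=\sigma\cup\{13,24\}$. Interchanging the roles of $\mu$ and $\mu'$ if necessary, we may assume that $\K=\K(\mu)$ also differs from $\K(\mu'')$, if the latter is defined.

Let $F=E_0\cup\h\sigma$. A {\it profile} is a partition $(F_1,\dots,F_k)$ of $F$ into independent sets. The {\it defects} $d_i=r-1-|F_i|$ sum to two. The profile is {\it fused} if some $d_i=2$, and {\it split} otherwise. A {\it filling} is a partition of $\Lambda$ into sets $\Lambda_i$ of size $2d_i$ such that $F_i\cup\Lambda_i$ spans $N$ whenever $d_i>0$.

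A filled profile has pull-backs as in Section \ref{sec-pull}. We extend $F_i\cap E_0$ to a base using $\Lambda_i$ and the pairs of $\sigma$ represented in $F_i$. If there are no such elements, we make it an anchored base. For a split profile, these are pull-backs of a $\mu$-, $\mu'$- or $\mu''$-partition, according to the filling. Exactly as in Lemma \ref{lem-pull}, the pull-backs of a filled profile lie in one class, and we have:

\medskip
\noindent{\bf (B)} {\sl Two filled profiles with a common part of defect $0$ or $2$ have their pull-backs in the same class.}
\medskip

Call a profile {\it good} if it has a filling whose pull-backs lie in $\K$. Any split profile with the filling $\{12,34\}$ is good. Every split profile has a part of defect $0$, so (B) and Lemma \ref{lem-cross} give:

\medskip
\noindent{\bf (C)} {\sl A good split profile has neither $\{13,24\}$ nor $\{14,23\}$ as a filling. Its two parts of defect $1$ are crossed on $12,34$.}
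\medskip

The given reduced base partitions yield split profiles $\F_\mu$ and $\F_{\mu'}$. The first is good, and by (C) the second is not. One of the two defective parts of $\F_{\mu'}$ separates $13$ or $24$. Otherwise both would restrict to $13|24$, and $\{12,34\}$ would be a filling. The other part separates $14$ or $23$. After a permutation of $\Lambda$ preserving each of the three matchings, we may assume that the two parts separate $13$ and $14$, respectively. By (C), the same is true of $\F_\mu$.

Both profiles thus extend to partitions of $F+\h{13}+\h{14}$ into bases of $N|H$. These partitions are joined by quadratic moves. On deleting $\h{13}$ and $\h{14}$, one of the moves takes a good profile $\F$ to a profile $\F'$ which is not good. At least one part is unchanged by this move. Note that if $\F'$ is fused, then it has a filling. So by (B), no unchanged part has defect $2$.

\medskip
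\noindent{\bf Case 1}: Some unchanged part $F_i$ has defect $0$.
\medskip

By (B), every profile which has the part $F_i$ and has a filling is good. So $\F'$ is split and has no filling. Let its defective parts have relations $R$ and $R'$, separating $13$ and $14$ respectively. Then $R$ does not separate $23$, so it separates $12$. Therefore $R'$ does not separate $34$, so it separates $13$. Put $A=F\setminus F_i$, and let $U$ be the union of $k-1$ copies of $N|H$. We have shown that two copies of $\h{13}$ are independent in $U/A$.

There is a good split profile with the part $F_i$. This is clear if $\F$ is split. If $\F$ is fused, add three elements of $\Lambda$ to its defective part to form a base. Add the fourth to a part of defect $0$ other than $F_i$, and apply Lemma \ref{lem-shift} to these two bases.

By (C), this profile shows that neither $\h{13}$ nor $\h{24}$ is a loop of $U/A$. However, $\{\h{13},\h{24}\}$ is dependent in $U/A$, since otherwise a good profile would have the filling $\{13,24\}$. Thus each copy of $\h{13}$ is parallel to $\h{24}$ in $U/A$. The two copies are then parallel to each other, a contradiction.

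\medskip
\noindent{\bf Case 2}: Every unchanged part has defect $1$.
\medskip

If two parts were unchanged, $\F'$ would inherit the filling $\{12,34\}$. So $k=3$, say $\sigma=\{56\}$, and there is one unchanged part $F_1$. Let $F_2$ and $F_2'$ be the other defective parts of $\F$ and $\F'$. By (C), $F_1$ separates $12$ and $34$. As $\F'$ is not good, $F_2'$ separates neither. Interchanging the names $3$ and $4$ if necessary, the relations on $\Lambda$ are
\[F_1:\ 13|24,\qquad F_2:\ 14|23,\qquad F_2':\ 12|34.\]
So $\F$ has the filling $\{12,34\}$ in either order, and $\F'$ has the filling $\{14,23\}$ in either order. The pull-backs of $\F'$ lie in a class $\K'\ne\K$.

Suppose first that $\h{56}\in F_1$. Choose $u\in\Lambda$ such that $F_1$ separates $u$ from $5$. Then $B=(F_1\cap E_0)+5+6+u$ is a base. Each of $F_2$ and $F_2'$ separates a pair in $\Lambda-u$, and the remaining element can be added to the third part of the profile. This gives two base partitions containing $B$. By Proposition \ref{pro-anchor}, applied to the third parts, they lie in $\K$ and $\K'$. This is a contradiction.

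Thus $\h{56}$ lies in $A=F\setminus F_1$. Each of $A+\h{12}$ and $A+\h{14}$ is a disjoint union of two bases of $N|H$. Suppose $A+\h{12}$ can be partitioned into bases $J+\h{12}+\h{56}$ and $I$. Together with $F_1+\h{34}$, they form a $\mu$-partition. For some $u\in\{1,2\}$, the set $J+5+6+u$ is a base. Add to $F_1$ the pair in $\{14,23\}$ which avoids $u$, and add the last element of $\Lambda$ to $I$. The resulting base partition lies in $\K$ by Proposition \ref{pro-anchor}, and it is linked to a pull-back of $\F'$. This is impossible.

So $\h{12}$ and $\h{56}$ are never together in a partition of $A+\h{12}$ into two bases. Reversing the roles of $\K$ and $\K'$, the same holds for $\h{14}$ and $\h{56}$ in $A+\h{14}$. By Lemma \ref{lem-tight}, there are $2$-tight sets $X,X'\subseteq A$ with
\[\h{12}\in\cl(X+\h{56})\qquad\text{and}\qquad\h{56}\in\cl(X'+\h{14}).\]
The profile $\F$ partitions $A$ into two independent sets, so $F_2$ spans both $X$ and $X'$. It also spans $\h{14}$. Hence it spans $\h{56}$, and then $\h{12}$. But $F_2$ separates $12$. This contradiction completes the proof.
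\end{proof}

\section{The Proof of Theorem \ref{the-mod}: The Case $|D|=2k$}\label{sec-equal}

This section adapts the matching argument of \cite{McG}. Consider a reduced base partition with matching $\mu$. Two pairs of $\mu$ are {\bf switchable} if their four elements can be paired differently so as to give a rainbow matching for the same $k$ relations. By Proposition \ref{pro-two}, such a switch does not change the class.

\begin{lemma}\label{lem-switch}
Each pair of $\mu$ is switchable with all but at most one of the others.
\end{lemma}

\begin{proof}
Suppose $p$ is switchable with neither $p'$ nor $p''$. By Lemma \ref{lem-cross}, in any valid assignment the relations of $p$ and $p'$ are crossed on $p,p'$, and so they may be interchanged. The same holds for $p$ and $p''$. The three relations can therefore be assigned to $p,p',p''$ in any order. Then every two of them are crossed on $p,p'$. This is impossible, as only two restrictions to $p\cup p'$ are available.
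\end{proof}

Suppose there are two classes. Choose reduced base partitions in different classes whose matchings $\mu$ and $\nu$ have as many common pairs as possible. The symmetric difference $\mu\triangle\nu$ is a union of alternating cycles. It is not empty by Lemma \ref{lem-pull}, and it is not a single $4$-cycle by Proposition \ref{pro-two}. If it contains two $4$-cycles, then Lemma \ref{lem-switch} gives a switch in $\mu$ which merges them. So we may assume that it contains a cycle of length at least six.

By Lemma \ref{lem-switch}, two consecutive pairs of $\mu$ on this cycle are switchable. Call them $12$ and $34$, where $23\in\nu$. By the same lemma, $23$ is switchable with one of the two neighbouring pairs of $\nu$ on the cycle. By symmetry, let this be $45$.

The switch in $\mu$ creates the pair $23$ or the pair $24$. The switch in $\nu$ creates $34$ or $24$. Performing one or both switches therefore produces a new common pair and destroys none. This contradicts the choice of $\mu$ and $\nu$, and proves Theorem \ref{the-mod}. \qed

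\section{The Proof of Theorem \ref{the-main} and the Corollaries}\label{sec-main}

A restriction of a quadratic matroid is quadratic. To see this, add to every base of the restriction a fixed set $Z$ which extends it to a base of the whole matroid. Every member of a compatible sequence must again contain $Z$. Loops and parallel elements of a matroid also have no effect on being quadratic.

\begin{proof}[Proof of Theorem \ref{the-main}]
We may enlarge $\Gamma$ so that it is non-trivial. By the remarks above, it suffices to treat $N=D_n(\Gamma)$ and $N=L_n(\Gamma)$. We prove $Q_k$ by induction on $n$, and for fixed $n$ by induction on $k$. The cases $n=1$ and $k\le2$ are trivial.

Let $v$ be a vertex. In $D_n(\Gamma)$, let $H_v$ consist of the edges not incident with $v$. In $L_n(\Gamma)$, let $H_v$ consist of $t$ and the edges of $\Gamma K_n$ not incident with $v$. Then $H_v$ is a hyperplane, and $N|H_v$ is $D_{n-1}(\Gamma)$ or $L_{n-1}(\Gamma)$ respectively.

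We check that $H_v$ is modular. Let $e,f$ be distinct elements outside $H_v$. If they join $v$ to two different vertices, then some edge of $H_v$ completes them to a balanced triangle. Otherwise both have all their ends in $\{u,v\}$ for some $u$. They then span the loop at $u$ in $D_n(\Gamma)$, and they span $t$ in $L_n(\Gamma)$.

A sequence of $k$ bases has $kn$ elements, and each lies outside at most two of the $n$ hyperplanes $H_v$. So for some $v$, at most $2k$ of them lie outside $H_v$. Theorem \ref{the-mod} completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-quasi}]
Direct sums and $2$-sums of quadratic matroids are quadratic (Shibata \cite{Shi}; see also \cite[Lemma 2.3]{Erc}), and the quasi-graphic matroids are closed under minors \cite{GGW}. So we may assume that the matroid is $3$-connected. A $3$-connected representable quasi-graphic matroid is a frame matroid or a lift matroid \cite{GGW}. By Funk and Slilaty \cite{FunSli}, a $3$-connected frame or lift matroid representable over $\mathbb F$ is the frame matroid of an $\mathbb F^\times$-labelled graph or the lift matroid of an $\mathbb F^+$-labelled graph. Now apply Theorem \ref{the-main}.
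\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ind}]
Again we may work in $N=D_n(\Gamma)$ or $N=L_n(\Gamma)$, where $\Gamma$ is non-trivial. We claim that $N$ is not the union of two hyperplanes. For $D_n(\Gamma)$, this holds because it has a spanning restriction $M(K_{n+1})$, and any two bonds of a complete graph meet. In $L_n(\Gamma)$, the same fact, applied after contracting $t$, rules out two hyperplanes which both contain $t$. If one of them avoids $t$, it has at most one point on each line through $t$. Each such line has at least three points, so the other hyperplane would contain all of these lines. This proves the claim.

Suppose the two sequences do not consist of bases. Then each has a non-spanning member, and by the claim some element is spanned by neither of these two members. Add a new copy of this element to both. Repeating this, we obtain compatible sequences of bases. Join them by quadratic moves, and then delete the added copies throughout.
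\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-min}]
Embed the simplification of the matroid in the projective geometry $N$ over $\mathbb F$ of the same rank. Every hyperplane $H$ of $N$ is modular. By minimality, $N|H$ has $Q_k$ and $N$ has $Q_{k-1}$. The result follows from Theorem \ref{the-mod}.
\end{proof}

\section{Symmetric Exchanges and General Biased Graphs}\label{sec-open}

The statement one would most like is that symmetric exchanges suffice in the frame matroid of every biased graph. Theorem \ref{the-main} falls short of this in two ways.

First, we need a group labelling, since it is the labelling which supplies a modular hyperplane. Biased graphs with no group labelling are not covered.

Second, we obtain quadratic moves only. For the matroids of Theorem \ref{the-main}, it follows that symmetric exchanges suffice for sequences of every length if and only if they suffice for pairs of bases. We have not settled the case of pairs. It cannot be settled by an analogue of Theorem \ref{the-mod}. Indeed, symmetric exchanges join compatible pairs in every matroid of rank at most eight \cite{Erc}, and so in $PG(7,2)$. Yet Larson's counterexample \cite{Lar} lies in $PG(8,2)$ and has only four elements outside some hyperplane.

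\end{document}
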